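\documentclass[twocolumn,amsmath,amssymb,prl]{revtex4}

\begin{document}

\title{Fluctuation-dissipation supersymmetry far from equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A network can be probed by forces along its edges or by currents injected across them. At equilibrium, with the probes on a cotree and on its tree, the two response matrices are known to be supersymmetric partners. We prove that the supersymmetry holds at every nondegenerate steady state, for arbitrary kinetics and any splitting of the edges, and we determine which spectra occur. If $1+\lambda_1,\dots,1+\lambda_n$ are the common eigenvalues, Markov networks realize exactly those $\lambda_i$ whose elementary symmetric functions are positive, while mass-action networks realize all self-conjugate spectra. For a Markov network split into tree and cotree, with cycle forces at most $F$, the largest possible phase of $\lambda_i$ is of order $\min(1,F^{1/n})$, whatever the size of the network. We find the exact constants at weak and at strong driving.
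\end{abstract}

\maketitle

\paragraph{Fluctuation-dissipation.} Two elementary ways of probing a network at a steady state are
\begin{itemize}
\item[$P$)] changing the forces along a set $S$ of edges;
\item[$Q$)] injecting currents across a set $T$ of edges.
\end{itemize}
In each case the currents on the probed edges define a response matrix. Polettini \cite{susy,oblique} showed that the two matrices, in adimensional form, share their spectrum apart from the degeneracy of eigenvalue $1$, and traced this to a supersymmetry (SUSY). There are two hypotheses: the reference state is an equilibrium, and $T$ is a spanning tree with complement $S$. Dal Cengio, Lecomte and Polettini \cite{geometry} carried the result over to interacting chemical networks, again close to equilibrium.

Around a driven steady state Onsager reciprocity fails, and the equilibrium argument, which rests on Gram matrices, no longer applies. It is known that the response to forces is still an oblique projection \cite{reder,static}, which also governs the covariance of the currents \cite{frr,maes}. For Markov processes its diagonal entries lie in $[0,1]$ and add up to the number of cycles \cite{static}. Cycle and cocycle matrices twisted by finite forces were built in Ref.\,\cite{utsumi}. To our knowledge, the spectra of the two response matrices have not been determined in this regime.

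In this work we remove both hypotheses, and then establish what the common spectrum can be. For Markov networks we express it through spanning trees and classify all placements of the probes that preserve SUSY. We solve the inverse spectral problem for Markov and for mass-action kinetics. Finally, we find how fast driving can push the spectrum off the real axis, with the optimal exponent and the optimal leading constant. Throughout, the probes are weak but the reference state is arbitrary.

\paragraph{Supersymmetry.} Out of equilibrium the two supercharges need not be adjoint to each other. We call two square matrices $\chi_P,\chi_Q$, possibly of different sizes, \emph{partners} if there are $D,\tilde D$ such that
\begin{align}
D\chi_P&=\chi_Q D, & \tilde D D&=\chi_P(I-\chi_P),\nonumber\\
\tilde D\chi_Q&=\chi_P\tilde D, & D\tilde D&=\chi_Q(I-\chi_Q).\label{eq:algebra}
\end{align}
Partners have the same Jordan blocks for every eigenvalue other than $0$ and $1$. \emph{Proof.} By the relations on the left, $D$ and $\tilde D$ intertwine the two generalized eigenspaces of such an eigenvalue. By those on the right, both of their products are invertible on these spaces $\square$.

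We write the shared eigenvalues, with multiplicity, as
\begin{align}
\frac{1}{1+\lambda_i},\qquad \lambda_i\neq 0,-1,\qquad i=1,\dots,n,
\end{align}
and call $\lambda_1,\dots,\lambda_n$ the \emph{response spectrum} and $n$ the number of modes. As in Ref.\,\cite{susy}, eigenvalue $1$ labels the ground states.

\paragraph{Example.} We drive the four-vertex graph considered in Ref.\,\cite{susy}. A hub $0$ is joined to vertices $i=1,2,3$ by three spokes, which form $T$ and have unit rates in both directions. The rim $S$ consists of the edges from $i$ to $i+1$ (mod $3$), with forward rate $g_i+\nu$ and backward rate $g_i-\nu$. The steady probability $x$ is uniform and the rim carries current $\nu/2$. The force around the rim diverges as $\nu\to\min_i g_i$.

In protocol $P$ we perturb the rim rates. Let $p_i$ be the change of the rim current $j_i$ at frozen $x$. The total change is
\begin{align}
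\delta j_i=p_i+(g_i+\nu)\delta x_i-(g_i-\nu)\delta x_{i+1}.
\end{align}
Kirchhoff's Current Law (KCL) and normalization give $\delta x_0=0$ and $\delta x_i=\delta j_{i-1}-\delta j_i$. Hence $p=H_S\,\delta j$, where
\begin{align}
H_S&=I+\nu\Omega+\begin{pmatrix}2g_1&-g_1&-g_1\\-g_2&2g_2&-g_2\\-g_3&-g_3&2g_3\end{pmatrix},\\
\Omega&=\begin{pmatrix}0&1&-1\\-1&0&1\\1&-1&0\end{pmatrix}.
\end{align}
In protocol $Q$ we inject $q_i$ at vertex $i$ and withdraw it at the hub. The spoke currents are $y_i=\delta x_i-\delta x_0$, and KCL reads $q_i=y_i+\delta j_i-\delta j_{i-1}$. Hence $q=H_T\,y$, where
\begin{align}
H_T=I+\nu\Omega+\begin{pmatrix}g_1+g_3&-g_1&-g_3\\-g_1&g_1+g_2&-g_2\\-g_3&-g_2&g_2+g_3\end{pmatrix}.
\end{align}
Both matrices have eigenvalues $1$ and $1+\lambda_\pm$, with
\begin{align}
\lambda_\pm=\sum_i g_i\pm\Big[\tfrac12\sum_{i<j}(g_i-g_j)^2-3\nu^2\Big]^{1/2}.
\end{align}
Thus the spectra coincide at any driving, but they can become complex.

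\paragraph*{Steady states and projections.} Consider a set $E$ of edges or reactions, with incidence or stoichiometric matrix $\partial$, and dynamics $\dot x=\partial j(x)$ with arbitrary smooth currents. Let $\Gamma$ be the Jacobian of $j$ at a steady state. Variations of $x$ that respect the conservation laws lie in $\mathcal V=\mathrm{im}\,\partial$. Our only assumption is that the steady state is \emph{nondegenerate}: $W=\partial\Gamma$ is invertible on $\mathcal V$, where its inverse is always taken. Then
\begin{align}
Q=\Gamma W^{-1}\partial,\qquad P=I-Q
\end{align}
are complementary projections \cite{reder,static}. The range of $P$ is the cycle space $\ker\partial$, of dimension $m$.

In protocol $P$ we have $\delta j=p+\Gamma\delta x$ and $\partial\,\delta j=0$, so that $\delta j=Pp$. In protocol $Q$ a current $q_e$ is supplied at the source of $e$ and removed at its target. Then $\delta j=\Gamma\delta x$ and $\partial(\delta j-q)=0$, so that $\delta j=Qq$. The adimensional response matrices are therefore the diagonal blocks
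\begin{align}
\chi_P=P_{SS},\qquad \chi_Q=Q_{TT}.
\end{align}
In the example their inverses are $H_S$ and $H_T$. For a resistor network split into cotree and tree, the inverses are the two matrices of Ref.\,\cite{susy}, up to conjugation by the square roots of the resistances. (There they are named $H_Q$ and $H_P$, in this order, since inversion exchanges input and output.)

\paragraph*{SUSY.} \emph{At any nondegenerate steady state, and for any partition of $E$ into $S$ and $T$, the matrices $\chi_P$ and $\chi_Q$ are partners. The algebraic multiplicity of eigenvalue $1$ in $\chi_P$, minus that in $\chi_Q$, equals $m-|T|$.}

\emph{Proof.} In block form
\begin{align}
P=\begin{pmatrix}\chi_P&\tilde D\\ D&I-\chi_Q\end{pmatrix},
\end{align}
and the four blocks of $P^2=P$ are Eqs.\,(\ref{eq:algebra}). In $\mathrm{tr}\,\chi_P-\mathrm{tr}\,\chi_Q=\mathrm{tr}\,P-|T|=m-|T|$ the shared eigenvalues cancel, leaving the difference of multiplicities $\square$.

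This difference is the analog of the Witten index \cite{witten}. The supercharge $D$ is measurable: it gives the currents induced on $T$ by forces on $S$. The algebra by itself does not locate the spectrum, which is our next task.

\paragraph*{Spanning trees and ground states.} By a Markov network we mean a connected loopless graph on $N$ vertices, with multiple edges allowed, and currents $j_e=k_e^+x_{s(e)}-k_e^-x_{t(e)}$ from source $s(e)$ to target $t(e)$, with $k_e^\pm>0$. Its steady state is nondegenerate. For a spanning tree $\tau$, let $w(\tau)$ be the product of the rates along $\tau$ directed towards a root, summed over the $N$ roots. Define
\begin{align}
Z_S(z)=\sum_\tau w(\tau)\,z^{|\tau\cap S|}.
\end{align}
Let $b_0(S)$ and $b_1(S)$ count the components (isolated vertices included) and the independent cycles of the subgraph with edges $S$. \emph{For $T=E\setminus S$,}
\begin{align}
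\frac{Z_S(z)}{Z_S(1)}=z^{b_0(T)-1}\prod_{i=1}^n\frac{1+\lambda_i z}{1+\lambda_i},\label{eq:tree}
\end{align}
\emph{with $n=N+1-b_0(S)-b_0(T)$. Eigenvalue $1$ has multiplicity $b_1(S)$ in $\chi_P$ and $b_0(S)-1$ in $\chi_Q$.}

\emph{Proof.} Multiplying both rates of each edge of $S$ by $z$ turns $W$ into $W(z)=W+(z-1)\partial_S\Gamma_S$, where subscripts select edges. Since $W(z)$ maps into $\mathcal V$, the determinant of $-W(z)$ on $\mathcal V$ is the sum of its principal minors of order $N-1$. By the matrix-tree theorem \cite{schnakenberg}, the minor that omits vertex $r$ is the total weight of the trees directed towards $r$. So this determinant is $Z_S(z)$. Using $\det(I+AB)=\det(I+BA)$,
\begin{align}
Z_S(z)/Z_S(1)&=\det[I+(z-1)Q_{SS}]\nonumber\\
&=\det[\chi_P+z(I-\chi_P)].\label{eq:det}
\end{align}
The lowest power of $z$ is $\min_\tau|\tau\cap S|=b_0(T)-1$, and it counts the zero eigenvalues of $\chi_P$. The highest is $\max_\tau|\tau\cap S|=N-b_0(S)=|S|-b_1(S)$, and it counts the eigenvalues different from $1$. The multiplicity in $\chi_Q$ follows from the index $\square$.

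Equation (\ref{eq:det}) is a form of the transfer-current theorem \cite{burton}, whose nonreversible version is due to Chang and to Avena and Gaudilli\`ere \cite{avena}. We see that no driving can create or destroy a ground state. The degeneracies do depend on the tree, contrary to a remark in Ref.\,\cite{susy}. In the example the cotree of the star is a triangle and there is one ground state, while the cotree of a spanning path is a path and there is none.

\paragraph*{Overlap.} In this paragraph only, let $S$ and $T$ be arbitrary, so that an edge carries zero, one or two probes. The blocks of a graph are its $2$-connected components and its bridges. \emph{The matrices $P_{SS}$ and $Q_{TT}$ have the same eigenvalues other than $0$ and $1$, for all rates, if and only if the number of probes per edge is constant on each block.}

\emph{Proof.} Let $S'=E\setminus T$. By SUSY we may replace $Q_{TT}$ by $P_{S'S'}$. By Eq.\,(\ref{eq:tree}) the spectra agree exactly when $Z_S(z)=z^kZ_{S'}(z)$, with an integer $k$ fixed by the topology. The $w(\tau)$ are linearly independent polynomials, already for symmetric rates, where $w(\tau)=N\prod_{e\in\tau}k_e^+$. Hence the identity holds for all rates if and only if $\sum_{e\in\tau}d_e$ is independent of $\tau$, where $d=1_S-1_{S'}=1_S+1_T-1$.

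Two edges $e,e'$ of a block lie on a common cycle. Remove $e'$ from that cycle and extend the rest to a spanning tree. Replacing $e$ by $e'$ gives another spanning tree, so $d_e=d_{e'}$ is necessary. It is sufficient because all spanning trees have the same number of edges in a given block $\square$.

On a $2$-connected graph, then, $S$ and $T$ must be complementary, unless both are empty or both are $E$.

\paragraph*{Which spectra occur.} \emph{Let $\lambda_1,\dots,\lambda_n\neq0,-1$ be a list closed under complex conjugation. It is the response spectrum}
\begin{itemize}
\item[i)] \emph{of an equilibrium Markov network if and only if all $\lambda_i>0$;}
\item[ii)] \emph{of a Markov network if and only if all $n+1$ coefficients of $\prod_i(1+\lambda_iz)$ are positive;}
\item[iii)] \emph{of a reversible mass-action network at a nondegenerate steady state, always. The state can be taken stable if all $\mathrm{Re}\,\lambda_i>-1$.}
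\end{itemize}

\emph{Proof.} Case i) is essentially that of Ref.\,\cite{susy}. At equilibrium $P$ is diagonally similar to an orthogonal projection, so the eigenvalues of $\chi_P$ lie in $[0,1]$. Conversely, take vertices $0,\dots,n$ and join $i-1$ to $i$ by one edge of $T$ and one of $S$, with symmetric rates $1$ and $\lambda_i$. Then $Z_S\propto\prod_i(1+\lambda_iz)$.

In case ii), the coefficients of $Z_S$ are nonnegative. Any two spanning trees are connected by a sequence of single-edge exchanges, so no power between the lowest and the highest is missing. Necessity follows from Eq.\,(\ref{eq:tree}). For sufficiency take the same chain, with forward and backward rates $(\epsilon u_i,1)$ on $T$ and $(u_i,\epsilon)$ on $S$. Then
\begin{align}
Z_S(z)=\sum_{r=0}^n u_1\cdots u_r\,(\epsilon+z)^r(1+\epsilon z)^{n-r}.
\end{align}
As $\epsilon\to0$, the polynomials $(\epsilon+z)^r(1+\epsilon z)^{n-r}$ tend to the monomials $z^r$. For small $\epsilon>0$ they are therefore a basis in which the prescribed polynomial has positive coordinates $A_r$. Choose $u_r=A_r/A_{r-1}$.

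In case iii), let $M$ be a real matrix with eigenvalues $\lambda_i$. Take $n$ species, and let $T$ consist of the reactions $X_i\rightleftharpoons\emptyset$ with currents $x_i-1$. We choose $S$ so that its net production vanishes at $x=(1,\dots,1)$ and has Jacobian $-M$ there. For $i\neq j$ include $X_j\rightleftharpoons X_j+X_i$, with current $x_j(k^+-k^-x_i)$ and $k^+-k^-=-M_{ij}$. For each $i$ include also $X_i\rightleftharpoons2X_i$, $2X_i\rightleftharpoons3X_i$ and a second channel $\emptyset\rightleftharpoons X_i$. These three add to $\dot x_i$ a cubic in $x_i$ whose linear and quadratic coefficients are arbitrary, so that its value and slope at $x_i=1$ can be prescribed. Then $W=-(I+M)$ and $\chi_Q=(I+M)^{-1}$ $\square$.

Thus a nonreal $\lambda_i$ in a Markov network certifies driving, and a violation of ii) rules out every Markov network on the given edges. For $n\geq2$, a polynomial of degree $n$ with positive coefficients is positive at $\arg z=0$ and has positive imaginary part for $0<\arg z\leq\pi/n$. Hence Markov spectra lie in the wedge
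\begin{align}
|\arg\lambda_i|<\pi-\pi/n,\label{eq:wedge}
\end{align}
found by Kellogg \cite{kellogg} for matrices with positive principal minors.

\paragraph*{Cycle forces and phases.} We now quantify the passage from i) to ii). Let $T$ be a spanning tree of a Markov network and $S$ its set of chords, so that $n$ is the number of edges in a spanning forest of $S$. Let $\mu$ be the probability distribution in detailed balance along $T$, and write
\begin{align}
\mu_{s(e)}k_e^+=g_e e^{F_e/2},\qquad \mu_{t(e)}k_e^-=g_ee^{-F_e/2}.
\end{align}
Then $F_e=0$ on $T$, while on a chord $F_e$ is the force around its fundamental cycle \cite{schnakenberg}. Let $\alpha_n(F)$ be the supremum of $|\arg\lambda_i|$ over all networks and spanning trees with $n$ modes and all $|F_e|\leq F$. The numbers of vertices and of cycles are unrestricted. A single mode is always real.

Our main quantitative result is the following. \emph{For all $n\geq2$ and $F>0$,}
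\begin{gather}
\sin^n\frac{\alpha_n(F)}{2}\leq\tanh\frac{nF}{2},\label{eq:bound}\\
\frac13\leq\frac{\alpha_n(F)}{\min(1,F^{1/n})}\leq4.\label{eq:order}
\end{gather}
\emph{Moreover $\alpha_n(F)\to\pi-\pi/n$ as $F\to\infty$, and}
\begin{align}
\lim_{F\to0}\frac{\alpha_n(F)}{F^{1/n}}=c_n:=
\begin{cases}1,& n\text{ even},\\ \cos\dfrac{\pi}{2n},& n\text{ odd}.\end{cases}\label{eq:limit}
\end{align}

We prove in turn the upper bounds, the lower bounds, and the optimality of $c_n$.

\emph{Proof of the upper bounds.} In a tree directed towards $r$, each vertex other than $r$ has one outgoing edge. Therefore
\begin{align}
w(\tau)\prod_v\mu_v=\sum_r\mu_r\prod_{e\in\tau}g_ee^{\pm F_e/2},\label{eq:weights}
\end{align}
with the plus sign if $e$ points towards $r$. Compare with the equilibrium network that has the same $\mu$ and $g$ but no forces. Call its polynomial $Z^0$ and its response spectrum $\kappa_1,\dots,\kappa_n>0$.

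A spanning tree contains at most $n$ chords. So each coefficient of $Z_S$ is that of $Z^0$ times a number in $[e^{-nF/2},e^{nF/2}]$, an interval of center $\cosh(nF/2)$ and radius $\sinh(nF/2)$. At a zero $z=-1/\lambda$ of $Z_S$ it follows that $|Z^0(z)|\leq\tanh(nF/2)\,Z^0(|z|)$, that is,
\begin{align}
\prod_{i=1}^n\frac{|\kappa_i-\lambda|}{\kappa_i+|\lambda|}\leq\tanh\frac{nF}{2}.\label{eq:product}
\end{align}
(This step is in the spirit of Ostrowski's estimates for perturbed roots \cite{ostrowski}.) With $\alpha=|\arg\lambda|$ we have
\begin{align}
|\kappa-\lambda|^2=(\kappa-|\lambda|)^2\cos^2\frac\alpha2+(\kappa+|\lambda|)^2\sin^2\frac\alpha2,
\end{align}
so each factor in Eq.\,(\ref{eq:product}) is at least $\sin(\alpha/2)$. This proves Eq.\,(\ref{eq:bound}). The upper bound in Eq.\,(\ref{eq:order}) follows from $\alpha\leq\pi\sin(\alpha/2)$ and $\pi(n/2)^{1/n}\leq\pi e^{1/(2e)}<4$ $\square$.

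\emph{Proof of the lower bounds.} Take a fan on vertices $0,\dots,n$. Level $i=1,\dots,n$ consists of a tree edge between $0$ and $i$ and a chord from $i-1$ to $i$. Let $\mu\propto(\eta,\dots,\eta,1)$ with $\eta$ small. Choose the rates so that all one-way fluxes $\mu k$ at level $i$ equal $\eta^i$, except the flux from $0$ to $1$ along the first chord, which is $\eta e^f$ with $f=\pm F$. This chord carries the only nonzero force.

A spanning tree has at most $i$ edges in the first $i$ levels, because these involve $i+1$ vertices. The terms of lowest order in $\eta$ in Eq.\,(\ref{eq:weights}) thus have root $n$ and exactly one edge per level, and all $2^n$ such choices are trees. In these trees the first chord is directed from $0$ to $1$ only if it lies on the path from $0$ to $n$, which happens only when all $n$ chords are chosen. Hence, as $\eta\to0$,
\begin{align}
Z_S(z)/Z_S(0)\to(1+z)^n+(e^f-1)z^n,
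\end{align}
and the response spectrum converges to the solutions of
\begin{align}
(1-\lambda)^n=1-e^f.\label{eq:fan}
\end{align}
These are $\lambda=1-\varrho e^{i\pi l/n}$ with $\varrho=|e^f-1|^{1/n}$, where $l$ is odd for $f=F$ and even for $f=-F$.

Take $f=F$ and an odd $l$ closest to $n/2$. Then $\sin(\pi l/n)\geq1/\sqrt2$ and $\varrho\geq F^{1/n}$, so
\begin{align}
|\arg\lambda|\geq\frac{|\mathrm{Im}\,\lambda|}{|\lambda|}\geq\frac{\varrho}{\sqrt2(1+\varrho)}\geq\frac{\min(1,F^{1/n})}{3}.
\end{align}
With $l=1$ and $F\to\infty$ the phase tends to $\pi-\pi/n$, which is optimal by Eq.\,(\ref{eq:wedge}). With $l=\lfloor n/2\rfloor$, the matching sign of $f$, and $F\to0$, the phase is $(c_n+o(1))F^{1/n}$ $\square$.

Every cycle of the fan has force $0$ or $\pm F$. All the statements therefore remain true if $F$ is required to bound the force around every cycle, fundamental or not.

\paragraph*{The optimal constant.} It remains to show that no network does better than the fan as $F\to0$. We first reduce the problem to an $n\times n$ matrix.

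Parallel chords can be merged by adding their rates in each direction. This preserves $Z_S$ and the bound on the forces, so we may assume $|S|\leq n(n+1)/2$. Let $S_0$ be a spanning forest of $S$ with maximal total weight $g$, and label its edges $1,\dots,n$. Then $\partial_S=\partial_{S_0}B$, where $B$ has entries $0,\pm1$ and is the identity on $S_0$. By maximality, $B_{ic}\neq0$ implies $g_c\leq g_i$. With $W_T=\partial_T\Gamma_T$ we have $W(z)=W_T+z\,\partial_{S_0}B\Gamma_S$, hence
\begin{align}
\frac{Z_S(z)}{Z_S(0)}=\det(I+zL),\quad L=B\Gamma_SW_T^{-1}\partial_{S_0}.
\end{align}
So the response spectrum is the spectrum of $L$.

Column $j$ of $W_T^{-1}\partial_{S_0}$ has entries $\mu_vV_j(v)$. Here $V_j$ is the electric potential, with zero $\mu$-average, of a unit current flowing from $s(j)$ to $t(j)$ through the tree with conductances $g_e$. Thus
\begin{align}
L_{ij}=\sum_{c\in S}B_{ic}\,g_c\big[e^{F_c/2}V_j(s(c))-e^{-F_c/2}V_j(t(c))\big].
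\end{align}
Without forces this reduces to $GR$, whose eigenvalues are the $\kappa_i$, where
\begin{align}
G=B\,\mathrm{diag}(g_c)B^\dagger,\quad R_{ij}=V_j(s(i))-V_j(t(i)).
\end{align}
Both are symmetric and positive definite: $R$ is the Gram matrix, with weights $1/g_e$, of the tree paths joining the ends of the edges of $S_0$.

The values of $V_j$ lie in an interval of length $R_{jj}$, which contains $0$ because their average vanishes. Setting $\Delta_i=G_{ii}=\sum_c|B_{ic}|g_c$, we obtain
\begin{align}
|(GR)_{ij}|&\leq\Delta_iR_{jj},\nonumber\\
|(L-GR)_{ij}|&\leq2\sinh(F/2)\,\Delta_iR_{jj}.
\end{align}
Order the labels so that $\Delta_1\leq\dots\leq\Delta_n$, let $\Delta=\mathrm{diag}(\Delta_i)$, and define
\begin{align}
\hat G&=\Delta^{-1/2}G\Delta^{-1/2},& Y&=\Delta^{-1}GR\,\Delta,\nonumber\\
\hat R&=\Delta^{1/2}R\,\Delta^{1/2},& \Xi&=\Delta^{-1}(L-GR)\Delta.
\end{align}
Then $L$ is similar to $Y+\Xi$, and
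\begin{gather}
Y_{ij}=\sqrt{\Delta_j/\Delta_i}\;(\hat G\hat R)_{ij},\label{eq:Y}\\
|Y_{ij}|\leq\hat R_{jj},\qquad|\Xi_{ij}|\leq2\sinh(F/2)\,\hat R_{jj}.\label{eq:entries}
\end{gather}
The choice of $S_0$ gives $\Delta_i\leq|S|g_i$, so $G\geq\mathrm{diag}(g_i)\geq\Delta/|S|$ as quadratic forms. Since $\hat G$ has unit diagonal and $|G_{ij}|\leq\min(\Delta_i,\Delta_j)$,
\begin{align}
\frac{2I}{n(n+1)}\leq\hat G\leq nI,\qquad|\hat G_{ij}|\leq\sqrt{\frac{\Delta_i}{\Delta_j}}.\label{eq:G}
\end{align}

\emph{Proof of Eq.\,(\ref{eq:limit}).} Take a sequence of networks with $F\to0$, each with an eigenvalue $\lambda$ of phase $\alpha>0$, such that $\alpha/F^{1/n}$ tends to $\limsup_{F\to0}\alpha_n(F)/F^{1/n}$. This limit is positive and finite by Eq.\,(\ref{eq:order}). Multiplying all chord rates by a common factor rescales $L$ and preserves the forces, so we may assume $\lambda=e^{i\alpha}$.

Each factor in Eq.\,(\ref{eq:product}) is at least a constant times $F^{1/n}$, and their product is $O(F)$. Hence each is $O(F^{1/n})$, and all $\kappa_i\to1$. The symmetric matrix $\hat G^{1/2}\hat R\hat G^{1/2}$ has eigenvalues $\kappa_i$, so it tends to $I$. By Eq.\,(\ref{eq:G}), $\hat R$ is bounded and $\hat G\hat R\to I$. By Eq.\,(\ref{eq:entries}), $Y$ is bounded and $\Xi=O(F)$. By Eq.\,(\ref{eq:Y}), $Y_{ii}\to1$ and $Y_{ij}\to0$ for $i>j$. Along a subsequence, then, $\Xi/F$ converges and $Y\to I+U$ with $U$ strictly upper triangular.

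The adjugate of $U$ has at most one nonzero entry, in position $(1,n)$, equal to $\pm u$ with $u=\prod_{i<n}U_{i,i+1}$. Expanding $\det(Y+\Xi-\lambda I)=0$ to first order in $\Xi$ gives
\begin{align}
\prod_{i=1}^n(\kappa_i-\lambda)=\mp u\,\Xi_{n1}+o(F)=(\beta+o(1))F,\label{eq:beta}
\end{align}
with $\beta$ real. The left side has modulus at least $\sin^n\alpha$, which is of order $F$. So $\beta\neq0$, and thus $u\neq0$.

Now all $U_{i,i+1}$ are nonzero while $(\hat G\hat R)_{i,i+1}\to0$, so Eq.\,(\ref{eq:Y}) forces $\Delta_{i+1}/\Delta_i\to\infty$ for every $i<n$. By Eq.\,(\ref{eq:G}), $\hat G\to I$, and therefore $\hat R\to I$. Equation (\ref{eq:entries}) then yields $|u|\leq1$ and $|\Xi_{n1}|\leq(1+o(1))F$. We conclude that $0<|\beta|\leq1$.

Finally write $\kappa_i-\lambda=(\sin\alpha/\sin\phi_i)\,e^{-i\phi_i}$ with $0<\phi_i<\pi$. Taking moduli in Eq.\,(\ref{eq:beta}),
\begin{align}
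\sin^n\alpha\leq(1+o(1))\,F\prod_i\sin\phi_i,
\end{align}
which settles even $n$. Taking arguments, the distance of $\sum_i\phi_i$ from $\pi\mathbb Z$ tends to zero. For odd $n$ this implies $\sum_i|\phi_i-\pi/2|\geq\pi/2-o(1)$. The arithmetic-geometric mean inequality and the concavity of the cosine on $[0,\pi/2]$ then give $\prod_i\sin\phi_i\leq\cos^n(\pi/2n)+o(1)$. In both cases $\alpha\leq(c_n+o(1))F^{1/n}$, which the fan attains $\square$.

\paragraph*{Fluctuations.} Out of equilibrium, covariances are no longer proportional to responses, but they have a SUSY of their own. Observe a stationary Markov jump process for a time $\theta$. Let $\hat\jmath$ be the net numbers of jumps per unit time and $\hat x$ the fractions of time spent in each state. The currents can be estimated by counting jumps, as $\hat\jmath$, or from occupations, as $\Gamma\hat x$.

Measure the current of edge $e$ in units of $\sqrt{a_e}$, where $a_e=k_e^+x_{s(e)}+k_e^-x_{t(e)}$ is its steady traffic, and transform $P$ and $Q$ accordingly. Let $C_P$ and $C_Q$ be the long-time limits of $\theta$ times the covariances of the two estimates. If forces act as $k_e^\pm\to e^{\pm f_e/2}k_e^\pm$, then $p_e=a_ef_e/2$. In these units $P-P^\dagger$ is therefore the normalized violation of Onsager reciprocity.

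\emph{Apart from $0$ and $1$, both $C_P$ and $C_Q$ have eigenvalues $1+\omega_i^2$, where $\pm i\omega_i$ are the nonzero eigenvalues of $P-P^\dagger$.} This is a corollary of the known formula $C_P=PP^\dagger$ \cite{frr,maes} and of the standard block form of a projection \cite{djokovic}.

\emph{Proof.} The compensated jump counts $\theta\xi=\theta(\hat\jmath-\Gamma\hat x)$ are martingales, with covariance $\theta I$ in our units. Along any trajectory $\partial\hat\jmath=O(1/\theta)$. Up to $O(1/\theta)$, the deviations from the mean are then $\delta\hat\jmath=P\xi$ and $\Gamma\delta\hat x=-Q\xi$. So $C_P=PP^\dagger$ and $C_Q=QQ^\dagger$. In an orthonormal basis adapted to the range of $P$,
\begin{align}
P=\begin{pmatrix}I&K\\0&0\end{pmatrix},\qquad P-P^\dagger=\begin{pmatrix}0&K\\-K^\dagger&0\end{pmatrix}.
\end{align}
Thus $C_P=(I+KK^\dagger)\oplus0$, while $C_Q$ has the spectrum of $Q^\dagger Q=0\oplus(I+K^\dagger K)$. The $\omega_i$ are the nonzero singular values of $K$ $\square$.

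\paragraph{Conclusions.} The equality of the force and injection spectra needs neither equilibrium, nor linear kinetics, nor a spanning tree. These properties decide instead where the spectrum lies. The polynomial $\prod_i(1+\lambda_iz)$ has negative real zeros at equilibrium and positive coefficients for Markov kinetics, and it is unconstrained for mass-action kinetics.

The equilibrium picture is fragile. For the eigenvalues of a Markov generator, the ratio of imaginary to real part is at most the largest cycle force divided by $2\pi$ \cite{ohga}. For the response spectrum the sharp law is $F^{1/n}$, so a number of modes of order $\ln(1/F)$ is necessary and sufficient for phases of order one. By Eq.\,(\ref{eq:fan}), ten modes and a single force of $10^{-3}$ in thermal units can already give $\lambda\approx1\pm0.5\,i$.

The polynomial $Z_S(z)$ normalizes the steady state when a common catalyst speeds up all edges of $S$ by a factor $z$. Zeros of such normalizations serve as nonequilibrium Lee--Yang zeros \cite{blythe}. By Eq.\,(\ref{eq:tree}), either linear-response experiment, performed at $z=1$ alone, locates all of them. The present SUSY concerns static response, and differs from the one that relates the evolution operators of probabilities and currents \cite{sinitsyn}.

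Two questions remain open. At intermediate driving we have determined $\alpha_n(F)$ only up to the absolute constants in Eq.\,(\ref{eq:order}). We also do not know whether a phase bound that vanishes with the largest cycle force, uniformly in the size of the network, holds for splittings other than tree and cotree.

\end{document}
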